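\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cb}{\mathbf c}
\newcommand{\eb}{\mathbf e}
\newcommand{\mb}{\mathbf m}
\newcommand{\sbb}{\mathbf s}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\zb}{\mathbf z}
\newcommand{\nub}{{\boldsymbol\nu}}
\newcommand{\zerob}{\mathbf 0}
\newcommand{\unb}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
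\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{An elementary proof of the mean value theorems\\ for multivariable multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Essouabri, Salinas Zavala and T\'oth obtained asymptotic formulas with a power saving for a large class of multiplicative functions of several variables, by means of two multivariable Tauberian theorems. We give a short real-variable proof, based on the estimate for the harmonic sum and a subdivision of the positive orthant. It treats the maximum norm and the H\"older norms together, allows complex-valued functions, and expresses the leading constants through the volume of one polytope.
\end{abstract}

\section{Introduction}

For $\mb=(m_1,\dots,m_n)\in\N^n$, let $f_1(\mb)$ count the cyclic subgroups of $\Z_{m_1}\times\dots\times\Z_{m_n}$. W.~G.~Nowak and L.~T\'oth \cite{NT} for $n=2$, and L.~T\'oth and W.~Zhai \cite{TZ} for $n=3$, showed that
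\[
\sum_{m_1,\dots,m_n\le x}f_1(\mb)=x^nQ(\ln x)+O(x^{n-\mu}),
\]
with $\mu>0$ and $Q$ a polynomial of degree $2^n-1$. T.~Hilberdink, F.~Luca and L.~T\'oth \cite{HLT} considered the functions
\[
f_2(\mb)=\frac1{\lcm(\mb)},\qquad
f_3(\mb)=\frac{1_{\gcd(\mb)=1}}{\lcm(\mb)},\qquad
f_4(\mb)=\frac{m_1\cdots m_n}{\lcm(\mb)}.
\]
They evaluated their sums for $n=2$ and left the case $n\ge3$ as a conjecture.

D.~Essouabri, C.~Salinas Zavala and L.~T\'oth \cite{EST} settled all these questions with a general mean value theorem. They first continue the multiple Dirichlet series of the function (Theorem~\ref{th1} below). The harder step, from the series to the sum, is supplied by R.~de la Bret\`eche's Tauberian theorem \cite{Bre} for the maximum norm (Theorem~\ref{th2}) and by Essouabri's \cite{Ess} for the H\"older norms (Theorem~\ref{th3}). Both rest on iterated contour shifts in several complex variables. The recent extension by W.~Lee \cite{Lee}, in which the local data depend on the prime, also goes through \cite{Bre}.

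Elementary methods have given parts of this picture. S.~Kim \cite{Kim} found the leading terms for $f_2,f_3,f_4$ by replacing sums with integrals one variable at a time; his power savings, which are explicit, come from a multivariable Perron formula. The hyperbola method of V.~Blomer and J.~Br\"udern \cite{BB} handles a single inequality on the product of the variables. M.~Pieropan and D.~Schindler \cite{PS} extended it to systems of monomial inequalities, for very general weights, and obtained the leading term with a logarithmic saving.

\emph{We prove the three theorems of \cite{EST} in full, with no Tauberian theorem, contour integral or smoothing.} In logarithmic coordinates a factor $\zeta(1+s)$ is the measure with mass $1/k$ at $\ln k$, which is Lebesgue measure plus a remainder that is exponentially small on distant intervals. Expanding the product of these measures splits the sum into finitely many terms. A term is negligible if the cone spanned by its Lebesgue directions misses $(1,\dots,1)$. Otherwise it is a linear combination of primitives of terms with one Lebesgue factor fewer. The polynomial in $\ln x$ thus comes from repeated integration. This is the content of Lemmas~\ref{outside} and~\ref{induction}.

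Several ingredients are borrowed. Lemma~\ref{euler} is the usual convolution method, and its proof condenses \cite[\S3]{EST}. The subdivision in Lemma~\ref{induction} is classical. Its Laplace transform is a partial fraction identity familiar from hyperplane arrangements \cite{BV}, and related inductions on linear forms occur in the analytic proofs \cite{Bre,Ess}. The function $T$ of Definition~\ref{defT} is W.~Dahmen's multivariate truncated power \cite{Dah}. Our contribution is to apply the subdivision directly to the counting function. The argument uses the zeta factors of the Dirichlet series, so it does not reprove the general theorems of \cite{Bre,Ess}.

\subsection{Notations}
\begin{enumerate}
\item $\N$ and $\N_0$ are the sets of positive and of nonnegative integers, $\R_+=[0,\infty)$, and $p$ is always a prime.
\item The standard basis of $\R^n$ is $\eb_1,\dots,\eb_n$, its sum is $\unb$, and $\la\xb,\yb\ra=\sum_jx_jy_j$. For $1\le d\le\infty$ the usual norms are written $\|\xb\|_d$, and $|\xb|=\|\xb\|_1$.
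\item We put $\mb^{\sbb}=\prod_jm_j^{s_j}$. The vectors $p^\nub$, $\ln\mb$ and $e^{\ub}$ are formed coordinatewise.
\item A function $f:\N^n\to\C$ is multiplicative if $f(\unb)=1$ and $f(m_1m_1',\dots,m_nm_n')=f(\mb)f(\mb')$ whenever $m_1\cdots m_n$ is coprime to $m_1'\cdots m_n'$.
\item Implied constants may depend on $f$, on its data and on $d$, but never on $p$, $x$ or $t$.
\end{enumerate}

\section{The class of functions and the main results}

\subsection{The class of functions}

The following class was introduced, for real-valued functions, in \cite{EST}.

\begin{definition}\label{defclass}
Let $\cb\in\R_+^n$ and $\delta>0$. Let $g:\N_0^n\to\N_0$ satisfy $g(\nub)\ll_\eps e^{\eps|\nub|}$ for all $\eps>0$, and let $\kappa:\N_0^n\to\{0\}\cup[1,\infty)$ satisfy $\kappa(\zerob)=0$ and $\kappa(\nub)\gg|\nub|$. The class $\mathcal C(g,\kappa,\cb,\delta)$ consists of the multiplicative $f:\N^n\to\C$ such that, for all $\eps>0$ and uniformly in $p$ and $\nub$,
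\begin{equation}\label{class}
f(p^\nub)\,p^{-\la\cb,\nub\ra}=g(\nub)\,p^{-\kappa(\nub)}+O_\eps\big(e^{\eps|\nub|}p^{-\kappa(\nub)-\delta}\big).
\end{equation}
\end{definition}

We fix such an $f$ and put
\[
I=\{\nub:\kappa(\nub)=1,\ g(\nub)\ne0\},\qquad J=\{\eb_j:c_j=0\}.
\]
The set $I$ is finite and, as in \cite{EST}, is assumed nonempty. Let $\ab_1,\dots,\ab_q$ list the elements of $I$, each $\nub$ being repeated $g(\nub)$ times, and let $\ab_{q+1},\dots,\ab_N$ list those of $J$. All the $\ab_i$ lie in $\N_0^n\setminus\{\zerob\}$. Set
\[
\rho=N-\rank(\ab_1,\dots,\ab_N)=\sum_{\nub\in I}g(\nub)+\#J-\rank(I\cup J).
\]
The two hypotheses under which \cite{EST} determines the leading term read
\begin{equation}\tag{H}\label{H}
\rank(\ab_1,\dots,\ab_N)=n,\qquad \unb=\sum_{i=1}^Nb_i\ab_i\ \text{ for some }b_1,\dots,b_N>0.
\end{equation}

\begin{definition}\label{defI}
For $1\le d\le\infty$ and $x\ge1$, let
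\[
\mathcal N_d(f;x)=\sum_{\|\mb\|_d\le x}f(\mb),\qquad
\mathcal I_d(x)=\int\prod_{i=1}^qy_i^{\la\ab_i,\cb\ra-1}\dd\yb,
\]
where the integral is over the $\yb\in[1,\infty)^q$ with $\big\|\big(\prod_{i\le q}y_i^{\la\ab_i,\eb_j\ra}\big)_{j\le n}\big\|_d\le x$. For $d=\infty$ this is the integral of \cite[Definition~3]{EST}.
\end{definition}

\begin{definition}\label{defT}
Assume \eqref{H}. Choose $n$ of the $\ab_i$ as the columns of an invertible matrix $B$, and let the other $\rho$ be the columns of $B'$. For $\ub\in\R^n$ put
\[
T(\ub)=|\det B|^{-1}\vol\{\zb\in\R_+^\rho:\ B^{-1}(\ub-B'\zb)\in\R_+^n\}.
\]
When $\rho=0$, the volume of a point is $1$.
\end{definition}

\subsection{The main results}

The theorems are numbered as in \cite{EST}.

\begin{theorem}\label{th1}
\begin{enumerate}
\item The series $\mathcal M(f;\sbb)=\sum_{\mb}f(\mb)\mb^{-\sbb}$ is absolutely convergent when $\Re s_j>c_j$ for all $j$.
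\item For some $\eta>0$, the function $\mathcal H(\sbb)=\mathcal M(f;\cb+\sbb)\prod_{\nub\in I}\la\nub,\sbb\ra^{g(\nub)}$ extends holomorphically to the region $\min_j\Re s_j>-\eta$. There, for every $\eps>0$,
\[
\mathcal H(\sbb)\ll_\eps\prod_{\nub\in I}\big(1+|\la\nub,\sbb\ra|\big)^{g(\nub)\left(1-\frac12\min(0,\Re\la\nub,\sbb\ra)\right)+\eps}.
\]
\item The value $\mathcal H(\zerob)$ is the absolutely convergent product
\[
C(f)=\prod_p\Big(1-\frac1p\Big)^q\sum_{\nub\in\N_0^n}\frac{f(p^\nub)}{p^{\la\cb,\nub\ra}},
\]
which is positive if $f\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Let $d=\infty$. There are $\mu>0$ and a polynomial $Q_d$ with $\deg Q_d\le\rho$ such that
\begin{equation}\label{main}
\mathcal N_d(f;x)=x^{|\cb|}Q_d(\ln x)+O\big(x^{|\cb|-\mu}\big)\qquad(x\ge1).
\end{equation}
Under \eqref{H}, the limit $K_d=\lim_{x\to\infty}\mathcal I_d(x)\,x^{-|\cb|}(\ln x)^{-\rho}$ exists and is positive, and
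\begin{equation}\label{lead}
\mathcal N_d(f;x)=C(f)K_d\,x^{|\cb|}(\ln x)^\rho+O\big(x^{|\cb|}(\ln x)^{\rho-1}\big)\qquad(x\ge2).
\end{equation}
In particular $\deg Q_d=\rho$ if $f\ge0$. Moreover $K_\infty=T(\unb)\big/\prod_{c_j>0}c_j$.
\end{theorem}

\begin{theorem}\label{th3}
Let $1\le d<\infty$ and suppose that every $c_j$ is positive. Then the conclusions of Theorem~\ref{th2} hold for this $d$. Under \eqref{H},
\begin{equation}\label{Kd}
K_d=K_\infty\,\frac{\prod_j\Gamma(1+c_j/d)}{\Gamma(1+|\cb|/d)}
=\frac{d^{\rho+1}A_0}{|\cb|\,\rho!}\prod_{\nub\in I}\la\nub,\cb\ra^{-g(\nub)},
\end{equation}
where $A_0$ is the mixed volume constant of \cite[Theorem~3]{EST}, recalled in \S\ref{sec:th3}.
\end{theorem}

\begin{remark}
In \cite{EST}, Theorems~\ref{th2} and~\ref{th3} assume $f\ge0$ throughout, and the formulas involving $T(\unb)$ and $\Gamma$ are not part of them. The arXiv version omits the factor $x^{|\cb|}$ from the error term of \eqref{lead}. This is a misprint: the factor is present in the corollaries there, and is needed already for $n=1$, $f=1$.
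\end{remark}

\subsection{Applications}

The asymptotic formulas in the six corollaries of \cite{EST} can be stated together.

\begin{corollary}\label{cor}
For $d=\infty$, formulas \eqref{main} and \eqref{lead} hold with $C(f)K_d>0$ in the following cases:
\[
\begin{array}{c|cccc}
f&f_1&f_2&f_3\ (n\ge2)&f_4\\ \hline
\cb&\unb&\zerob&\zerob&\unb\\
\rho&2^n-1&2^n-1&2^n-2&2^n-n-1
\end{array}
\]
For $f_1$ and $f_4$ they hold for every $d\ge1$. The functions $f_1$ and $f_2$ have the same constant $K_\infty$.
\end{corollary}

\section{Proof of Theorem \ref{th1}}

\subsection{A convolution lemma}

This lemma is the only part of the section needed for the power saving \eqref{main}.

\begin{lemma}\label{euler}
There are $\eta>0$, with $\eta|\ab_i|\le\frac14$ for all $i$, and $h:\N^n\to\C$ such that
\begin{equation}\label{factor}
\mathcal M(f;\cb+\sbb)=\Big(\sum_{\mb}h(\mb)\mb^{-\sbb}\Big)\prod_{i=1}^q\zeta(1+\la\ab_i,\sbb\ra)
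\end{equation}
as formal Dirichlet series, and $\sum_{\mb}|h(\mb)|(m_1\cdots m_n)^\eta<\infty$. The product $C(f)$ converges absolutely and equals $\sum_{\mb}h(\mb)$.
\end{lemma}

\begin{proof}
Identity \eqref{factor} holds for the multiplicative function $h$ defined by
\[
E_p(\zb)=\sum_\nub h(p^\nub)\zb^\nub=\Phi_p(\zb)\prod_{i=1}^q\Big(1-\frac{\zb^{\ab_i}}p\Big),
\qquad \Phi_p(\zb)=\sum_\nub\frac{f(p^\nub)}{p^{\la\cb,\nub\ra}}\zb^\nub.
\]
Write $\Phi_p=1+A_p+R_p$ with $A_p=p^{-1}\sum_{i\le q}\zb^{\ab_i}$. By \eqref{class}, the coefficient of $R_p$ at $\nub\ne\zerob$ is $O_\eps(e^{\eps|\nub|}p^{-\kappa'(\nub)})$, where $\kappa'(\nub)=1+\delta$ if $\kappa(\nub)=1$ and $\kappa'(\nub)=\kappa(\nub)$ otherwise. Since $\kappa'(\nub)>1$ and $\kappa'(\nub)\gg|\nub|$, we can choose $\eta>0$ so small that $\kappa'(\nub)\ge1+3\eta|\nub|$ for all $\nub\ne\zerob$ and $\eta|\ab_i|\le\frac14$ for all $i$.

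We use the submultiplicative norm $\|\sum\alpha_\nub\zb^\nub\|=\sum|\alpha_\nub|p^{\eta|\nub|}$. Taking $\eps=\eta\ln2$ gives
\[
\|R_p\|\ll\sum_{\nub\ne\zerob}p^{-1-\eta|\nub|}\ll p^{-1-\eta},\qquad \|\zb^{\ab_i}/p\|\le p^{-3/4}.
\]
Hence, in this norm,
\[
E_p=\big(1+A_p+O(p^{-1-\eta})\big)\big(1-A_p+O(p^{-3/2})\big)=1+O(p^{-1-\eta}).
\]
So $\sum|h(\mb)|(m_1\cdots m_n)^\eta=\prod_p\|E_p\|$ is finite, and $\sum h(\mb)=\prod_pE_p(\unb)=C(f)$ with absolute convergence.
\end{proof}

\subsection{End of the proof}

Each factor in \eqref{factor} converges absolutely when all $\Re s_j>0$, which proves point~1. If all $\Re s_j>-\eta$, the first factor is holomorphic and bounded, and $\Re\la\ab_i,\sbb\ra>-\frac14$. The function $s\zeta(1+s)$ is entire, equals $1$ at $0$, and is $O_\eps\big((1+|s|)^{1-\frac12\min(0,\Re s)+\eps}\big)$ for $\Re s\ge-\frac14$ by the convexity bound \cite[\S5.1]{Tit}. This gives point~2 and $\mathcal H(\zerob)=C(f)$. If $f\ge0$, then $C(f)$ is an absolutely convergent product of positive factors, so it is positive.\qed

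\section{Proofs of Theorems \ref{th2} and \ref{th3}}

In this section either $d=\infty$ or every $c_j$ is positive.

\subsection{The sum as a convolution}

We convolve locally bounded Borel functions and complex Radon measures, all supported in $\R_+^n$. Thus $(\phi*\sigma)(\ub)=\int\phi(\ub-\vb)\dd\sigma(\vb)$ is an integral over a compact set. It is defined at every point $\ub$, and Fubini's theorem lets us regroup factors freely. We write $\Delta_\vb$ for the unit mass at $\vb$. If $\sigma$ is a measure on $\R_+$, then $\sigma[\ab]$ is its image under $y\mapsto y\ab$.

\begin{definition}
A measure $\sigma$ on $\R_+$ is \emph{small} if, uniformly for $t\ge0$,
\[
|\sigma|([0,t])\ll1+t\qquad\text{and}\qquad\sigma(E)\ll e^{-t}\ \text{ for all bounded intervals }E\subset[t,\infty).
\]
\end{definition}

Let $\ell$ be Lebesgue measure on $\R_+$ and let $\lambda=\sum_{k\ge1}k^{-1}\Delta_{\ln k}$. The measures $0$ and $\Delta_0$ are small. So is $\lambda-\ell$, because $\sum_{k\le x}1/k=\ln x+\gamma+O(1/x)$ for $x\ge1$, and likewise for the sum over $k<x$.

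The set $\Omega=\{\ub:\|e^{-\ub}\|_d\le1\}$ is a convex subset of $\R_+^n$, equal to $\R_+^n$ when $d=\infty$. Put $w(\ub)=e^{-\la\cb,\ub\ra}1_\Omega(\ub)$ and $\theta=\sum_\mb h(\mb)\Delta_{\ln\mb}$. Multiplying Dirichlet series amounts to convolving the corresponding measures, so \eqref{factor} gives
\[
e^{-|\cb|t}\mathcal N_d(f;e^t)=\sum_\mb\frac{f(\mb)}{\mb^{\cb}}\,w(t\unb-\ln\mb)
=\big(w*\theta*\lambda[\ab_1]*\dots*\lambda[\ab_q]\big)(t\unb).
\]
The weight $w$ does not decay in the directions of $J$. Let $\cb'$ be $\cb$ with its zero entries replaced by $1$, and let $W(\ub)=e^{-\la\cb',\ub\ra}1_\Omega(\ub)$. Then
\[
w=W*(\ell+\Delta_0)[\ab_{q+1}]*\dots*(\ell+\Delta_0)[\ab_N].
\]
Indeed, if $J\ne\emptyset$ then $\Omega=\R_+^n$, and in each coordinate with $c_j=0$ this is the identity $1=\int_0^ue^{y-u}\dd y+e^{-u}$. With $G=W*\theta$ we obtain
\begin{equation}\label{conv}
e^{-|\cb|t}\mathcal N_d(f;e^t)=\big(G*(\ell+r_1)[\ab_1]*\dots*(\ell+r_N)[\ab_N]\big)(t\unb),
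\end{equation}
where the $r_i$ are small: $r_i=\lambda-\ell$ for $i\le q$ and $r_i=\Delta_0$ for $i>q$.

The lemmas below use only one property of $\theta$, namely that $\int e^{\eta|\vb|}\dd|\theta|(\vb)$ is finite. We may assume $\eta\le\min_jc_j'$, and then
\begin{equation}\label{decay}
|G(\ub)|\le\int e^{-\eta|\ub-\vb|}\dd|\theta|(\vb)\ll e^{-\eta|\ub|}.
\end{equation}

\subsection{Three lemmas}

Let $S\subset\{1,\dots,N\}$. A function $F$ on $\R_+$ is \emph{of type $S$} if
\[
F(t)=\big(G*\sigma_1[\ab_1]*\dots*\sigma_N[\ab_N]\big)(t\unb)
=\int G\Big(t\unb-\sum_{i=1}^Ny_i\ab_i\Big)\dd\sigma_1(y_1)\cdots\mathrm d\sigma_N(y_N),
\]
where $\sigma_i=\ell$ for $i\in S$ and $\sigma_i$ is small for $i\notin S$. The integrand vanishes unless $\yb\in[0,t]^N$. When expanded, \eqref{conv} is a sum of $2^N$ functions, one of each type. Put
\[
\cone(S)=\sum_{i\in S}\R_+\ab_i,\qquad\rho(S)=\#S-\rank(\ab_i)_{i\in S},
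\]
with $\cone(\emptyset)=\{\zerob\}$. Note that $\rho(S)$ is nondecreasing in $S$, so $0\le\rho(S)\le\rho$. In the three lemmas, $F$ is of type $S$.

\begin{lemma}\label{outside}
If $\unb\notin\cone(S)$, then $F(t)\ll e^{-\mu t}$ for some $\mu>0$.
\end{lemma}

\begin{lemma}\label{induction}
There are $\mu>0$ and a polynomial $P$ with $\deg P\le\rho(S)$ such that $F(t)=P(t)+O(e^{-\mu t})$.
\end{lemma}

\begin{lemma}\label{leading}
Assume \eqref{H}. Then $T(\unb)>0$. As $t\to\infty$, $t^{-\rho}F(t)$ tends to $T(\unb)\int G$ if $S=\{1,\dots,N\}$, and to $0$ otherwise.
\end{lemma}

\subsubsection{Proof of Lemma \ref{outside}}

A finitely generated cone is closed, so the distance $D$ from $\unb$ to $\cone(S)$ in the norm $|\cdot|$ is positive. Put $\eps=D/(2\sum_i|\ab_i|)$.

On the part of $[0,t]^N$ where $y_i\le\eps t$ for all $i\notin S$, we have $|t\unb-\sum y_i\ab_i|\ge Dt/2$. By \eqref{decay}, this part contributes $O\big((1+t)^Ne^{-\eta Dt/2}\big)$.

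Split the rest according to the first index $k\notin S$ with $y_k>\eps t$. Each piece is a product of intervals whose $k$-th factor is $E=(\eps t,t]$, and we integrate over $y_k$ first. We have $0\le W\le1$, and for $z>0$ the set $\{W>z\}$ is convex, being the intersection of $\Omega$ with a half-space. It therefore meets every line in an interval. As $\sigma_k$ is small,
\[
\int_EW(\vb-y\ab_k)\dd\sigma_k(y)=\int_0^1\sigma_k\big(\{y\in E:W(\vb-y\ab_k)>z\}\big)\dd z\ll e^{-\eps t}
\]
uniformly in $\vb\in\R^n$. The same bound holds with $G=W*\theta$ in place of $W$, since $\theta$ has finite total variation. Integrating trivially over the other variables, we find that each piece contributes $O\big((1+t)^Ne^{-\eps t}\big)$.\qed

\subsubsection{Proof of Lemma \ref{induction}}

We use induction on $\#S$. By Lemma~\ref{outside}, which covers $S=\emptyset$, we may assume that $\unb=\sum_{i\in S}b_i\ab_i$ with $\bb\in\R_+^S$.

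Slide a point $\yb\in\R_+^S$ in the direction $-\bb$ until it is about to leave the orthant. That is, write
\[
\yb=\tau\bb+\yb',\qquad\tau=\min_{b_i>0}\,y_i/b_i.
\]
Outside a Lebesgue null set, the minimum is attained at a single index $i$. The region where it is attained at $i$ is parametrized by $\tau\ge0$ and $\yb'\in\R_+^S$ with $y_i'=0$, and the Jacobian is $b_i$. Since $\sum_{k\in S}y_k\ab_k=\tau\unb+\sum_{k\in S}y_k'\ab_k$, this change of variables gives
\begin{equation}\label{rec}
F(t)=\sum_{b_i>0}b_i\int_0^tF_i(t-\tau)\dd\tau=\sum_{b_i>0}b_i\int_0^tF_i(\tau)\dd\tau,
\end{equation}
where $F_i$ is obtained from $F$ on replacing $\sigma_i=\ell$ by $\Delta_0$. Thus $F_i$ is of type $S\setminus\{i\}$.

If $\unb\notin\cone(S\setminus\{i\})$, then $\int_0^tF_i$ is a constant plus $O(e^{-\mu t})$, by Lemma~\ref{outside}. Otherwise $\unb$ lies in the span of the $\ab_k$ with $k\in S\setminus\{i\}$. So does $\ab_i$, because $b_i>0$, and hence $\rho(S\setminus\{i\})=\rho(S)-1$. By induction, $\int_0^tF_i$ is then a polynomial of degree at most $\rho(S)$ plus $O(e^{-\mu t})$. The lemma follows from \eqref{rec}.\qed

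\subsubsection{Proof of Lemma \ref{leading}}

Suppose first that $S$ omits an index $i$. If $\unb\notin\cone(S)$, use Lemma~\ref{outside}. Otherwise $\ab_i$ lies in the span of the other $N-1$ vectors, because $b_i>0$ in \eqref{H}. Then $\rho(S)\le\rho(\{1,\dots,N\}\setminus\{i\})=\rho-1$, and we use Lemma~\ref{induction}.

Now let $S=\{1,\dots,N\}$. The substitution $\ub=B\yb+B'\zb$ shows that the measure $\ell[\ab_1]*\dots*\ell[\ab_N]$ has density $T$. As $T$ is homogeneous of degree $\rho$,
\begin{equation}\label{density}
t^{-\rho}F(t)=\int_{\R_+^n}G(\vb)\,T(\unb-\vb/t)\dd\vb.
\end{equation}
The polytope defining $T(\ub)$ is empty unless $\ub\in\R_+^n$, and it lies in $[0,\|\ub\|_\infty]^\rho$. So the factor $T(\unb-\vb/t)$ in \eqref{density} is bounded. For $\ub=\unb$, hypothesis \eqref{H} provides a point $\zb$ at which the $N$ affine inequalities defining the polytope all hold strictly. Hence $T(\unb)>0$, and for almost every $\zb$ none of them is an equality. The indicator function of the polytope therefore converges almost everywhere, as $\ub\to\unb$, to its value at $\ub=\unb$. Thus $T$ is continuous at $\unb$, and dominated convergence in \eqref{density} completes the proof.\qed

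\subsection{Proof of Theorem \ref{th2}}\label{sec:th2}

Expand \eqref{conv}, apply Lemma~\ref{induction} to each term, and put $t=\ln x$. This proves \eqref{main}.

Assume \eqref{H}. Since $\int G=C(f)\int W$, Lemma~\ref{leading} shows that the coefficient of degree $\rho$ in $Q_d$ is $C(f)\,T(\unb)\int W$. Next, taking the $\ln y_i$ as variables in Definition~\ref{defI} gives
\[
e^{-|\cb|t}\mathcal I_d(e^t)=\big(w*\ell[\ab_1]*\dots*\ell[\ab_q]\big)(t\unb).
\]
This is the right side of \eqref{conv} with $\theta=\Delta_\zerob$ and $r_1=\dots=r_q=0$. By Lemma~\ref{leading} again, $K_d$ exists and
\begin{equation}\label{K}
K_d=T(\unb)\int W>0.
\end{equation}
This proves \eqref{lead}. For $d=\infty$ we have $\int W=1/\prod_jc_j'$, which gives the value of $K_\infty$.\qed

\subsection{Proof of Theorem \ref{th3}}\label{sec:th3}

The argument of \S\ref{sec:th2}, up to \eqref{K}, applies unchanged, so only \eqref{Kd} remains. With $\xb=e^{-\ub}$, Dirichlet's integral gives
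\[
\int W=\int_{\xb\in\R_+^n,\ \|\xb\|_d\le1}\xb^{\cb-\unb}\dd\xb
=\frac1{\prod_jc_j}\cdot\frac{\prod_j\Gamma(1+c_j/d)}{\Gamma(1+|\cb|/d)}.
\]
This is the first equality of \eqref{Kd}.

The second equality only translates this constant into the notation of \cite{EST}. By its construction in \cite[\S2.3.3]{Ess}, $A_0$ is the volume constant of the generalized polynomial
\[
R(\yb)=\sum_{j=1}^n\prod_{i=1}^qy_i^{\,d\la\ab_i,\eb_j\ra/\la\ab_i,\cb\ra}.
\]
By P.~Sargos's theorem (\cite[Ch.~3, Th.~1.6]{Sar}, restated in \cite[\S7.7.1]{EST}), the integral $Y(s)=\int_{[1,\infty)^q}R(\yb)^{-s}\dd\yb$ has a pole at its abscissa of convergence, and the volume constant is the leading Laurent coefficient there. Put $\Pi=\prod_{i\le q}\la\ab_i,\cb\ra$. Substituting $y_i^{\la\ab_i,\cb\ra}$ for $y_i$ shows that $\{\yb\in[1,\infty)^q:R(\yb)\le x^d\}$ has volume $\Pi\,\mathcal I_d(x)$. Hence, as $s$ decreases to $|\cb|/d$,
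\[
Y(s)=sd\,\Pi\int_1^\infty\mathcal I_d(x)\,x^{-sd-1}\dd x\sim\frac{|\cb|\,\Pi\,K_d\,\rho!}{(sd-|\cb|)^{\rho+1}}.
\]
So $A_0=|\cb|\,\Pi\,K_d\,\rho!/d^{\rho+1}$, as required.\qed

\section{Proof of Corollary \ref{cor}}

Take $\kappa(\nub)=\|\nub\|_\infty$, $\delta=1$, and $\cb$ as in the table. For $f_2$ and $f_4$, \eqref{class} holds without error term with $g=1$. The same is true of $f_3$, with $g$ the indicator function of $\{\min_j\nu_j=0\}$.

The function $f_1$ is multiplicative by the Sylow decomposition. Put $M=\|\nub\|_\infty$ and $\alpha_k=\sum_j\min(k,\nu_j)$. The group $\prod_j\Z_{p^{\nu_j}}$ has $p^{\alpha_k}$ elements of order dividing $p^k$, so
\[
f_1(p^\nub)=1+\sum_{k=1}^M\frac{p^{\alpha_k}-p^{\alpha_{k-1}}}{p^k-p^{k-1}}=\sum_{k=0}^Mp^{\alpha_k-k}\big(1+O(1/p)\big).
\]
For $0\le k\le M$ the integers $\alpha_k-k$ are nondecreasing and end at $|\nub|-M$. Thus \eqref{class} holds, with $g(\nub)$ the number of $k$ at which this last value is taken. When $M=1$, we get $g(\nub)=2$ if $|\nub|=1$ and $g(\nub)=1$ otherwise.

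For $f_4$, the list $(\ab_i)$ consists of the nonzero vectors of $\{0,1\}^n$. For both $f_1$ and $f_2$ it also contains a second copy of each $\eb_j$. For $f_3$ it is the latter list with $\unb$ removed. Each list contains $\eb_1,\dots,\eb_n$, so \eqref{H} holds, and Theorems~\ref{th2} and~\ref{th3} apply.\qed

\section{Explicit constants in dimension $n=3$}

In these examples we may take $B$ to be the identity, so $K_\infty=T(\unb)$ is the volume of $\{\zb\in\R_+^\rho:\unb-B'\zb\in\R_+^n\}$. Let $n=3$ and $\mathcal D=\{\zb\in\R_+^3:z_i+z_j\le1\text{ for }i<j\}$. By homogeneity, integrating out the coordinate attached to the vector $\unb$ gives a factor $1/\rho$. Hence
\[
K_\infty(f_4)=\frac14\vol\mathcal D,\qquad
K_\infty(f_1)=K_\infty(f_2)=\frac17\int_{\mathcal D}\prod_{i<j}(1-z_i-z_j)\dd\zb.
\]
Let $\tau$ be the least coordinate, and write the other two as $\tau+(1-2\tau)\alpha$ and $\tau+(1-2\tau)\beta$, with $\alpha,\beta\ge0$ and $\alpha+\beta\le1$. This triangle has area $\frac12$, and the integral of $(1-\alpha)(1-\beta)(1-\alpha-\beta)$ over it is $\frac{11}{120}$. So
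\[
K_\infty(f_4)=\frac38\int_0^{1/2}(1-2\tau)^2\dd\tau=\frac1{16},\qquad
K_\infty(f_1)=\frac{11}{280}\int_0^{1/2}(1-2\tau)^5\dd\tau=\frac{11}{3360},
\]
and \eqref{Kd} gives
\[
K_d(f_1)=\frac{11}{10080}\cdot\frac{\Gamma(1/d)^3}{d^2\,\Gamma(3/d)},\qquad
K_d(f_4)=\frac1{48}\cdot\frac{\Gamma(1/d)^3}{d^2\,\Gamma(3/d)}.
\]
The values of $K_\infty(f_2)$ and $K_\infty(f_4)$ agree with \cite[\S\S7.4, 7.6]{EST}. The other three correct the arXiv version of \cite{EST}, which has $\frac{47}{16128}$ for $K_\infty(f_1)$, and $\frac{31}{30240}$ and $\frac12$ for the rational factors in the last display.

\begin{thebibliography}{99}

\bibitem{BB} V.~Blomer and J.~Br\"udern, Counting in hyperbolic spikes: the diophantine analysis of multihomogeneous diagonal equations, \emph{J. Reine Angew. Math.} 737 (2018), 255--300.

\bibitem{Bre} R.~de la Bret\`eche, Estimation de sommes multiples de fonctions arithm\'etiques, \emph{Compositio Math.} 128 (2001), 261--298.

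\bibitem{BV} M.~Brion and M.~Vergne, Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue, \emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999), 715--741.

\bibitem{Dah} W.~Dahmen, On multivariate B-splines, \emph{SIAM J. Numer. Anal.} 17 (1980), 179--191.

\bibitem{Ess} D.~Essouabri, Height zeta functions on generalized projective toric varieties, in \emph{Zeta Functions in Algebra and Geometry}, Contemp. Math. 566, Amer. Math. Soc., 2012, 65--98. See also arXiv:0711.1520.

\bibitem{EST} D.~Essouabri, C.~Salinas Zavala and L.~T\'oth, Mean values of multivariable multiplicative functions and applications to the average number of cyclic subgroups and multivariable averages associated with the LCM function, \emph{J. Number Theory} 236 (2022), 404--442. References are to the arXiv version of August 2021.

\bibitem{HLT} T.~Hilberdink, F.~Luca and L.~T\'oth, On certain sums concerning the gcd's and lcm's of $k$ positive integers, \emph{Int. J. Number Theory} 16 (2020), 77--90.

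\bibitem{Kim} S.~Kim, On the reciprocal sum of lcm of $k$-tuples, arXiv:2106.01638.

\bibitem{Lee} W.~Lee, Divisor moments of polynomials in Fourier coefficients of modular forms, arXiv:2607.18832.

\bibitem{NT} W.~G.~Nowak and L.~T\'oth, On the average number of subgroups of the group $\Z_m\times\Z_n$, \emph{Int. J. Number Theory} 10 (2014), 363--374.

\bibitem{PS} M.~Pieropan and D.~Schindler, Hyperbola method on toric varieties, arXiv:2001.09815.

\bibitem{Sar} P.~Sargos, \emph{S\'eries de Dirichlet associ\'ees \`a des polyn\^omes de plusieurs variables}, Th\`ese d'\'Etat, Universit\'e Bordeaux~1, 1987.

\bibitem{Tit} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D.~R.~Heath-Brown, Oxford University Press, 1986.

\bibitem{TZ} L.~T\'oth and W.~Zhai, On the average number of cyclic subgroups of the groups $\Z_{n_1}\times\Z_{n_2}\times\Z_{n_3}$ with $n_1,n_2,n_3\le x$, \emph{Res. Number Theory} 6 (2020), article 12.

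\end{thebibliography}

\end{document}
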